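\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\dres}{\operatorname{\mathcal D\mathcal R}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{Dual complexes of hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

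\maketitle

Let $(0\in X)$ be a normal singularity of a complex algebraic variety.
Resolve it so that the fiber over $0$ becomes a simple normal crossing
divisor $E$. The pattern in which the components of $E$ meet is recorded by
a finite cell complex $\DD(E)$, the {\it dual complex}. Its homotopy type
depends only on the singularity \cite{Thu07, ABW13, Pay13} and is written
$\dres(0\in X)$.

Building on \cite{KK14}, Koll\'ar \cite{Kol12} showed that every connected
finite complex $T$ occurs as $\dres(0\in X)$. If $\dim T=n$, his examples
have dimension $2n+1$. In \cite{Kol14} he lowered the dimension to the optimal
value $n+1$, made the singularities isolated, and realized simplicial complexes
up to isomorphism. In both papers $X$ is obtained by contracting a divisor with
very negative normal bundle, so its equations are not under control.

For singularities defined by one equation, the known results point the other
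way. The dual complex of an isolated hypersurface singularity of dimension
$n+1\geq 3$ is simply connected \cite{Ste08} and has no reduced rational
homology below degree $n$ \cite{ABW13}. It is a wedge of spheres if the equation
is also general for its Newton polyhedron \cite{Pay13}.

We show that all restrictions disappear once the singular set is allowed to have
codimension $2$. That is, the main theorem of \cite{Kol12} holds for
hypersurfaces, and in the optimal dimension.

\begin{thm}\label{main.1}
Let $n\geq 1$. Every connected finite cell complex of dimension $\leq n$ is
homotopy equivalent to the dual complex $\dres(0\in X)$ of a normal
hypersurface singularity $(0\in X)\subset \C^{n+2}$.
\end{thm}

As the singular set gets smaller, the restrictions return one degree at a time.
The next theorem determines them exactly. It covers every dimension of $X$ and
every bound $\dim\sing X\leq s$ with $s\geq 2$ that is not already covered by
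Theorem \ref{main.1}; here $s=n+1-c$.

\begin{thm}\label{main.2}
Assume that either $c=3$ and $n\geq 2$, or $4\leq c\leq n-1$.
For a connected finite cell complex $T$ the following are equivalent.
\begin{enumerate}
\item $T$ is simply connected, $H_i(T,\Q)=0$ for $0<i\leq c-2$, and $T$ is
homotopy equivalent to a finite complex of dimension $\leq n$.
\item $T\simeq\dres(0\in X)$ for a hypersurface singularity of dimension $n+1$
such that $\codim_X\sing X\geq c$.
\item $T\simeq\dres(0\in X)$ for a complete intersection singularity of
dimension $n+1$ such that $\codim_X\sing X\geq c$.
\end{enumerate}
\end{thm}

The second theorem of \cite{Kol12} realizes every $\Q$-acyclic complex by a
rational singularity. This cannot be done with hypersurfaces: a rational
hypersurface singularity is canonical, so its dual complex is contractible
\cite[Thm.2]{dFKX17}. For hypersurfaces, $\Q$-acyclicity has a different
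meaning.

\begin{cor}\label{acyclic.cor}
A connected finite cell complex is homotopy equivalent to the dual complexes of
hypersurface singularities with $\codim_X\sing X$ arbitrarily large iff it is
simply connected and $\Q$-acyclic. \qed
\end{cor}

The proof of Theorem \ref{main.1} is short. The equation is a product of linear
forms plus a form of high degree; see Proposition \ref{conn.prop}. The same
equations prove Theorem \ref{main.2} when $T$ is $(c-2)$-connected, but they give
no torsion in low degrees.

To get torsion, we use a hypersurface $(h=0)\subset\C^{n+1}$ whose local branches
are permuted by a finite monodromy group, and define $X$ by an equation
$$
b\,x^2-h\,x+a=0 ,
$$
where $x$ is one more variable and $a,b$ vanish to high order along suitable
subsets. This leads to the following result, from which Theorem \ref{main.2}
is deduced by purely topological arguments (\ref{cover.lem}--\ref{end.say}).

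\begin{thm}\label{main.3}
Let $2\leq c\leq n$, let $\Gamma$ be a finite group, and let $p:A\to M$ be an
equivariant simplicial map of nonempty finite simplicial $\Gamma$-complexes of
dimension $\leq n-1$. Assume that
\begin{enumerate}
\item $p$ is surjective on vertices,
\item a set of fewer than $c$ vertices of $A$ is a simplex whenever its image is a
simplex of $M$, and
\item the stabilizer of an $(n-1)$-simplex of $A$ or of $M$ fixes it pointwise.
\end{enumerate}
Then there is a hypersurface singularity $(0\in X)$ of dimension $n+1$ such that
$\codim_X\sing X\geq c$ and $\dres(0\in X)$ is homotopy equivalent to the mapping
cone of $A/\Gamma\to M/\Gamma$.
\end{thm}

\begin{say}[Open problems]\label{open.say}{\ }

(\ref{open.say}.1) Theorem \ref{main.2} leaves out the values $c=n$ and $c=n+1$
when $c\geq 4$, that is, one-dimensional singular sets and isolated
singularities. In these cases we prove that (\ref{main.2}.1) is necessary, but
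we prove that it is sufficient only for $(c-2)$-connected $T$. The argument stops
because the complex $A$ of (\ref{A.say}) has $(c-1)$-simplices with nontrivial
symmetries, and (\ref{main.3}.3) forbids these if $c=n$.

(\ref{open.say}.2) Unlike \cite{Kol14}, we control only the homotopy type.
Which simplicial complexes occur up to isomorphism on resolutions of normal
hypersurface singularities?
\end{say}

\begin{defn}[Models and cone complexes]\label{cone.defn}
A {\it hypersurface singularity} is a germ of a divisor in a smooth variety.
We pass to \'etale neighborhoods whenever this is convenient.

A {\it model} of a normal singularity $(0\in X)$ is a proper birational morphism
$Y\to X$ together with a reduced divisor $B\subset Y$, the {\it boundary}. We
require that, near the fiber over $0$, the pair $(Y,B)$ be a toroidal embedding
without self-intersections \cite{KKMS73}, and that this fiber be a union of
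strata. The cone complex $\Sigma(Y)$ has one cone for each stratum, and its points
are the monomial valuations $w$. Let $\Sigma^+(Y)$ be the union of the open cones
whose strata lie over $0$. A subdivision of $\Sigma(Y)$ gives a new model with the
same space $\Sigma^+$.

If $Y$ is smooth, a point $w\in\Sigma(Y)$ has a coordinate $w_E\geq 0$ for each
component $E\subset B$, and $w(f)=\sum w_E\ord_Ef$ whenever the divisor of $f$ is
supported on $B$. To {\it shrink} some of the coordinates is to multiply them by
a common factor that goes from $1$ to $0$. We use three standard facts.

\medskip
(\ref{cone.defn}.1) $\Sigma^+(Y)\simeq\dres(0\in X)$. Indeed, after a subdivision
$Y$ is smooth and the fiber over $0$ is a divisor. Now shrink the coordinates of
all other components.

\medskip
(\ref{cone.defn}.2) Let $O'\subset O\subset\Sigma^+(Y)$ be defined by inequalities
$w(D)>0$, where the $D$ are Cartier divisors supported on $B$. Let $Y'\to Y$ be
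another model whose boundary contains the preimage of $B$. Then the same
inequalities define a homotopy equivalent pair in $\Sigma^+(Y')$. Indeed, after a
subdivision $O'$ and $O$ consist of the open cones whose strata lie in two closed
subsets $W'\subset W$ of $Y$. The pair of dual complexes of the preimages of $W'$
and $W$ on a log resolution is independent of the resolution, up to homotopy
\cite[Thm.1.4]{Pay13}.

\medskip
(\ref{cone.defn}.3) A normal finite cover of $Y$ that is unramified outside $B$ is
toroidal, and each of its cones maps bijectively to a cone of $\Sigma(Y)$. This is
Abhyankar's lemma.
\end{defn}

\begin{say}[Necessary conditions]\label{nec.say}
We prove (\ref{main.2}.3) $\Rightarrow$ (\ref{main.2}.1) for all
$3\leq c\leq n+1$, adapting the arguments of \cite{Ste08, ABW13} for isolated
singularities. Let $\pi:Y\to X$ be a resolution such that $E=\pi^{-1}(0)$ is a
simple normal crossing divisor. Clearly $\dim\DD(E)\leq n$.

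The sheaf ${\mathcal Q}=\omega_X/\pi_*\omega_Y$ is supported in codimension
$\geq c$, and $X$ is Cohen--Macaulay. By Grauert--Riemenschneider vanishing and
duality,
$$
R^i\pi_*\OO_Y\cong {\mathcal E}xt^i(\pi_*\omega_Y,\omega_X)\cong
{\mathcal E}xt^{i+1}({\mathcal Q},\omega_X)=0\qtq{for} 0<i\leq c-2.
$$
By \cite[Sec.3]{ABW13}, $H^i\bigl(\DD(E),\C\bigr)$ injects into the fiber of
$R^i\pi_*\OO_Y$ at $0$, so it vanishes in this range.

Next take a Whitney stratification of a contractible neighborhood of $0$.
The normal slice to a stratum in $\sing X$ is a complete intersection of
dimension $\geq 3$, so its link is simply connected \cite{Ham71}. Removing these
strata one by one does not change the fundamental group. Hence the smooth locus
is simply connected, and so is a regular neighborhood of $E$ in $Y$. Finally
$\pi_1(E)\to\pi_1\bigl(\DD(E)\bigr)$ is onto since the strata of $E$ are connected.
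\end{say}

\begin{say}[Higher dimensional trees]\label{tree.say}
We identify a simplex with its set of vertices and call $|\sigma|$ its {\it size}.
A {\it $c$-tree} in a simplicial complex $K$ is a contractible subcomplex that
contains every simplex of size $<c$ and no simplex of size $>c$. Thus a $2$-tree
is a maximal tree. The following constructions use only the collapses and mapping
cylinders of \cite{Whi39}.

\medskip
(\ref{tree.say}.1) Suppose that $K$ collapses to $K_0$, so $K$ is built from $K_0$
by successively adding pairs $\sigma\subset\sigma'$ with $|\sigma'|=|\sigma|+1$.
Adding to a $c$-tree of $K_0$ the pairs with $|\sigma|<c$ gives a $c$-tree of $K$,
which collapses to the old one.

\medskip
(\ref{tree.say}.2) Let $L$ be an iterated barycentric subdivision of the boundary
of an $m$-simplex. It is shellable \cite{BM71}, so it becomes collapsible when a
suitable open facet is removed. Thus $L$ has a $c$-tree if $2\leq c\leq m$.

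\medskip
(\ref{tree.say}.3) If $m\geq c-1$, an $m$-cell can be attached simplicially to $K$,
along any given homotopy class, so that every $c$-tree of $K$ extends. To do so,
represent the class by a simplicial map $f:L\to K$ with $L$ as above. Its mapping
cylinder has simplices $f(\sigma)\cup\{\hat\sigma_0,\dots,\hat\sigma_r\}$, where
$\sigma\subset\sigma_0\subsetneq\dots\subsetneq\sigma_r$ and $\hat\sigma_i$ is the
barycenter of $\sigma_i\in L$. It has dimension $\leq m$ outside $K$ and collapses
to $K$. Add the cone over its free end. By (\ref{tree.say}.2), the result with one
open $m$-simplex removed collapses to $K$. That simplex has size $\geq c$, so
(\ref{tree.say}.1) applies.
\end{say}

Theorem \ref{main.1} is the case $c=2$ of the next result, since a hypersurface
that is smooth in codimension $1$ is normal.

\begin{prop}\label{conn.prop}
Let $2\leq c\leq n+1$ and let $T$ be a $(c-2)$-connected finite complex of
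dimension $\leq n$. There are homogeneous polynomials $f,g$ such that
$X=(f=g)\subset\C^{n+2}$ satisfies $\codim_X\sing X\geq c$ and
$\dres(0\in X)\simeq T$.
\end{prop}

Proof. Assume first that $c\leq n$. Up to homotopy, $T$ is built from a point by
attaching cells of dimensions between $c-1$ and $n$. For $c=2$ this is clear, and
for $c\geq 3$ see \cite[Prop.4C.1]{Hat02}. By (\ref{tree.say}.3) there is a
simplicial complex $K_0\simeq T$ of dimension $\leq n$ with a $c$-tree $A_0$.

Let $A_1$ consist of $A_0$ and of all sets of $\leq c$ vertices of $K_0$ that are
not simplices of $K_0$. It contains all sets of size $<c$, so it is a simplicial
complex, and $A_1\cap K_0=A_0$. Let $K$ be the union of $K_0$ with the cone over
$A_1$. Then $K\simeq T$, $\dim K\leq n$, and any $c$ vertices of $K$ form a simplex.

Let $f$ be a product of general linear forms, one for each vertex of $K$.
Following \cite[Sec.2]{Kol14}, blow up those strata of $(f=0)\subset\PP^{n+1}$ that
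do not correspond to simplices of $K$, in order of increasing dimension. We get
$P\to\PP^{n+1}$ such that the birational transform $D$ of $(f=0)$ has dual complex
$K$. All centers lie over a set $Z\subset\PP^{n+1}$ of codimension $\geq c+1$.

If $c=n+1$, then $T$ is homotopy equivalent to a wedge of $\mu\geq 0$ spheres of
dimension $n$. Here we let $f$ be the product of $n$ general linear forms and a
general form of degree $\mu+1$, and put $P=\PP^{n+1}$, $D=(f=0)$, $Z=\emptyset$.
Then $\DD(D)$ consists of $\mu+1$ copies of an $n$-simplex with a common boundary.

In both cases $\DD(D)\simeq T$, and the total transform $D+F_0$ of $(f=0)$ has simple
normal crossings. Choose an exceptional divisor $F$, all of whose coefficients
exceed those of $F_0$, and $d>\deg f$ such that $\OO_P(d)(-F)$ is very ample.
Let $g$ be a general section, viewed as a form of degree $d$. By Bertini's theorem,
$X=(f=g)$ is smooth away from $0$ and the cone over $Z$. Thus
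$\codim_X\sing X\geq c$.

The total space of $\OO_P(-1)$ is proper and birational over $\C^{n+2}$. Along the
fiber over $0$, the birational transform $Y$ of $X$ has local analytic equations
$$
x_1\cdots x_r=t^{\,d-\deg f}\cdot z_1^{a_1}\cdots z_s^{a_s},\qquad a_j>0.
$$
Here the $x_i$ define components of $D$, the zero section is $(t=0)$, and the $z_j$
define the exceptional divisors and the birational transform of $(g=0)$.
These are normal toric hypersurfaces, so $Y$ is a model of $X$. Its cones are
given by
$$
\textstyle\sum_i w(x_i)=(d-\deg f)\,w(t)+\sum_j a_j\,w(z_j),
$$
and $\Sigma^+(Y)=\{w(t)>0\}$. Shrink the $w(z_j)$ and rescale the $w(x_i)$ by a
common factor so that the equation is preserved. This retracts $\Sigma^+(Y)$ to the
punctured cone over $\DD(D)$. We conclude by (\ref{cone.defn}.1). \qed

\medskip

The next result is the main tool for Theorem \ref{main.3}. It expresses the dual
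complex of $(bx^2-hx+a=0)$ in terms of two tubes around $(h=0)$, a thick one $O$ and
a thin one $O'$.

\begin{prop}\label{quad.prop}
Let $(0\in U)$ be a smooth germ and $h,b$ nonzero functions that vanish at $0$.
Let $0\in Z\subset(h=0)$ be closed, with
$$
\codim_UZ\geq c\geq 2\qtq{and}\codim_U\bigl(Z\cap(b=0)\bigr)\geq c+1 .
$$
Let $(Y,B)$ be a smooth model of $U$ such that the preimages of $(h=0)$, $(b=0)$ and
$Z\cup(b=0)$ are unions of components of $B$. Assume that
$$
2\ord_Eh\leq\ord_Eb\qtq{if $E\subset B$ lies over $(b=0)$ but not over $0$.}
\eqno{(\ref{quad.prop}.1)}
$$
Let $\zeta$ be a continuous function on $\Sigma^+=\Sigma^+(Y)$ that is, on each cone,
a positive linear combination of the coordinates $w_E$ with $E$ over $Z\cup(b=0)$.
For $l\gg 1$ let $a$ be a general linear combination of generators of $I_Z^l$, and set
$$
O=\{w\in\Sigma^+:w(h)>w(b)\},\qquad O'=\{w\in\Sigma^+:w(h)>l\,\zeta(w)\}.
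$$
Then $X=(bx^2-hx+a=0)\subset U\times\C$ satisfies $\codim_X\sing X\geq c$, and
$\dres(0\in X)$ is homotopy equivalent to the mapping cone of $O'\subset O$.
\end{prop}

Proof. By Bertini's theorem, $\sing X\subset X\cap(Z\times\C)$. Since $a$ and $h$
vanish on $Z$, this intersection is the union of $Z\times\{0\}$ and
$\bigl(Z\cap(b=0)\bigr)\times\C$. So $\codim_X\sing X\geq c$ and $X$ is normal.

\medskip
{\it Step} 1. Call $E\subset B$ an {\it $h$-component} if $\ord_Eh>0$ and $E$ does not
lie over $Z\cup(b=0)$. Let $\Sigma^h\subset\Sigma^+$ be the set where some
$h$-coordinate is positive. For $l\gg1$,
$$
O'\subset O\cap\Sigma^h\subset\Sigma^h .
\eqno{(\ref{quad.prop}.2)}
$$
Multiplying the $h$-coordinates by a large factor shows that both inclusions are
homotopy equivalences. So the homotopy type of the pair $(O,O')$ does not depend on
$\zeta$ or on $l\gg 1$.

By (\ref{cone.defn}.2) we may therefore blow up $Y$ over $Z$ until $I_Z$ and the
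maximal ideal of $0$ become invertible. We then choose $l$ and $a$, and add the moving
part of $(a=0)$ to $B$; it is transversal to $B$. Besides the $h$-components and those
on which $a,b,h$ all have order $0$, there are now two kinds of components.
\begin{itemize}
\item The {\it $a$-components}, where $\ord_Ea>0$. They include all components over
$0$. Since $l\gg1$, they satisfy $\ord_Ea>\ord_Eb$ and $\ord_E(ab)>2\ord_Eh$.
\item The {\it $b$-components}, where $\ord_Ea=0<\ord_Eb$. They do not lie over $Z$,
so they were present on the original model and satisfy (\ref{quad.prop}.1).
\end{itemize}

{\it Step} 2. The function $\phi=ab/h^2$ has negative order on the $h$-components,
positive order on the $a$-components and nonnegative order on the rest. Let $Y'$ be the
model obtained by cutting the cones along $w(\phi)=0$. Then $\phi$ is a morphism
$Y'\to\PP^1$. Since $a$ may be multiplied by a general constant, we can assume that
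$R=(\phi=1/4)$ is transversal to all strata. On $X$ we have
$$
x=\frac{h}{2b}\Bigl(1\pm\sqrt{1-4\phi}\Bigr).
$$
Let $\tilde Y\to Y'$ be the corresponding normal double cover, with the preimage of
the boundary as its boundary. It is toroidal: away from $R$ by (\ref{cone.defn}.3), and
near $R$ by transversality. The divisor of $x$ is supported on the boundary. After a
further subdivision, $x$ is a morphism to $\PP^1$ and $(x\neq\infty)$ is a model of $X$.
Thus $\dres(0\in X)$ is homotopy equivalent to the set of points of $\Sigma(\tilde Y)$
that lie over $\Sigma^+$ and satisfy $w(x)>0$.

Consider an open cone of $Y'$ in $\Sigma^+$.
\begin{itemize}
\item If $w(\phi)>0$ on it, then $\phi$ vanishes on its stratum and there are two cones
above it. On these, $w(x)$ equals $w(a)-w(h)$ and $w(h)-w(b)$ respectively.
\item If $w(\phi)\leq0$ on it, then $2w(x)=w(a)-w(b)$ on every cone above it.
\item If $w(\phi)=0$ on it, there is only one cone above it. Indeed, each cone of $Y$
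that meets $\Sigma^+$ has a ray with $w(\phi)>0$. So our cone cuts through the interior
of a cone of $Y$, and $\phi$ maps its stratum onto $\C^*$. Hence the stratum meets $R$
transversally, and its preimage is irreducible.
\end{itemize}
Define subsets of $\Sigma^+$ by
$$
\begin{array}{ll}
O_1=\{w(\phi)\geq0,\ w(a)>w(h)\},& O_2=\{w(\phi)\geq0,\ w(h)>w(b)\},\\[1ex]
O_3=\{w(\phi)\leq0,\ w(a)>w(b)\},& W=\{w(\phi)=0,\ w(a)>w(b)\}.
\end{array}
$$
Each $O_i$ meets $\{w(\phi)=0\}$ exactly in $W$. We conclude that $\dres(0\in X)$ is
obtained by gluing $O_1$, $O_2$ and the preimage $\tilde O_3$ of $O_3$ along $W$.

\medskip
{\it Step} 3. Multiplying the $h$-coordinates by a suitable factor in $(0,1]$ gives a
deformation retraction of $O_3$ to $W$. A point stays in its open cone of $Y'$ until it
reaches $W$, so the retraction lifts to $\tilde O_3$. Thus
$$
\dres(0\in X)\simeq O_1\cup_WO_2 .
$$
The same retraction shows that $O_1$ and $O_2$ are deformation retracts of
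$$
\begin{array}{l}
O_1\cup O_3=\bigl\{w\in\Sigma^+:w(a)>\min\{w(h),w(b)\}\bigr\}\qtq{and}\\[1ex]
O_2\cup O_3=\bigl\{w\in O:w(a)>w(b)\bigr\}.
\end{array}
$$

Shrinking all but the $a$-coordinates retracts $O_1\cup O_3$ and $\Sigma^+$ to the same
set. Since $U$ is smooth, $\Sigma^+$ is contractible, hence so is $O_1$.

By (\ref{quad.prop}.1), shrinking the $b$-coordinates preserves $O$ and $O_2\cup O_3$.
Once these coordinates vanish, the inequality $w(a)>w(b)$ is automatic. So
$O_2\subset O$ is a homotopy equivalence.

Finally $O_3\subset O\cap\Sigma^h$. By enlarging the $h$-coordinates we see that
$O_3\simeq\Sigma^h\cap\{w(a)>w(b)\}$, and by shrinking the $b$-coordinates that the
latter set is equivalent to $\Sigma^h$. By (\ref{quad.prop}.2), both $W$ and $O'$ are
therefore equivalent to $O\cap\Sigma^h$ under inclusion. So the maps $W\to O_2$ and
$O'\to O$ have equivalent mapping cones. \qed

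\begin{say}[A Bertini theorem]\label{bertini.say}
We use the following standard fact. Let $W$ be a smooth irreducible variety with an
unramified map to $\PP^n$, and ${\mathcal E}$ a vector bundle of rank $r$ on $W$. Let
$\Lambda$ be a finite dimensional space of sections. Assume that $\Lambda$ generates the
$1$-jets at each point, and generates ${\mathcal E}_s\oplus{\mathcal E}_{s'}$ whenever
$s,s'$ have different images in $\PP^n$. Then the zero set of a general section is smooth
of codimension $r$. It is nonempty if $r\leq\dim W$ and irreducible if $r<\dim W$.

For the last claim, consider the triples $(s,s',e)\in W\times W\times\Lambda$ with
$e(s)=e(s')=0$. They are cut out by $2r$ equations. Over the pairs with different images
they form a vector bundle, and the rest has dimension at most
$\dim W+\dim\Lambda-r$, which is too small to contain a component. So the triples form
an irreducible variety, and hence the general zero set is irreducible.
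\end{say}

We prove Theorem \ref{main.3} in (\ref{sheets.say}--\ref{tubes.say}). The function $h$
will be a product of factors indexed by the vertices of $A$. Factors over the same vertex
of $M$ agree to very high order. The thick tube does not tell them apart and is
equivalent to $M/\Gamma$, while the thin tube is equivalent to $A/\Gamma$.

\begin{say}[A twisted arrangement]\label{sheets.say}
Let $\Omega$ and $I$ be the vertex sets of $A$ and $M$. Choose a hypersurface
$\Delta=(\delta=0)\subset\PP^n$ and a connected \'etale Galois cover
$\tilde S\to S=\PP^n\setminus\Delta$ with group $\Gamma$. For instance, one can pull back
a cover of a punctured line.

Equivariant maps $\xi=(\xi_i):\tilde S\to\C^I$ are the sections of a vector bundle on the
affine variety $S$. Take a general one in a large enough space of sections. By
(\ref{bertini.say}) the divisors $(\xi_i=0)$ have simple normal crossings, and
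$$
\tilde S_\sigma=(\xi_i=0:i\in\sigma)
$$
is irreducible if $|\sigma|<n$, and finite and nonempty if $|\sigma|=n$. By enlarging
$\Delta$ we arrange that $\tilde S_\sigma$ is nonempty exactly when $\sigma$ is empty or a
simplex of $M$, and is a single orbit of the stabilizer of $\sigma$ when $\sigma\in M$ has
size $n$. From now on $\Delta$ is fixed; put $d=\deg\delta$.

Let $V$ be a space of equivariant maps $u=(u_\omega):\tilde S\to\C^\Omega$ such that
$n<\dim V<\infty$ and evaluation at each point of $\tilde S$ maps $V$ onto $\C^\Omega$.
On $\tilde S\times V$ set
$$
H_\omega=\xi_{p(\omega)}+u_\omega\qtq{and}H=\textstyle\prod_{\omega\in\Omega}H_\omega .
$$
We call the divisors $(H_\omega=0)$ {\it sheets}. The product $H$ descends to $S\times V$.

Let $\hat V\to V$ be the blow-up of the origin, with exceptional divisor $\Theta$ locally
defined by $\tau$. On $\tilde S\times\hat V$ take the normalized blow-up of the product of
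the ideals $(\xi_i,\tau)$. It is toroidal with boundary the preimage of $\Theta$.
Over $\Theta$, the birational transform of a sheet lies in the chart where
$\xi_{p(\omega)}/\tau$ is a coordinate, and has equation
$$
\xi_{p(\omega)}/\tau+u_\omega/\tau=0 .
\eqno{(\ref{sheets.say}.1)}
$$
The $u_\omega$ are independent linear forms on $V$, so these transforms are transversal to
each other and to all strata. We add them to the boundary.

The group $\Gamma$ acts freely on this toroidal variety. Choose an equivariant smooth
subdivision that makes the ideal of every intersection of the transformed sheets
invertible, and whose quotient has simple normal crossing boundary. Extend the quotient
to a log resolution
$$
\YY\to\PP^n\times\hat V
$$
whose boundary also contains the preimage of $\Delta$. The boundary components over
$\Delta$ are called {\it $\Delta$-components}. We need no information about them, except
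that they are fixed from now on.
\end{say}

\begin{say}[The functions $h$ and $b$]\label{hb.say}
We make the following choices, in this order.
\begin{enumerate}
\item An integer $C$ such that $C\ord_E\Delta>\ord_E\Theta$ for all $\Delta$-components $E$
of $\YY$.
\item A smooth subdivision $\YY'\to\YY$ such that $w(\Theta)-Cw(\Delta)$ does not change
sign on any cone.
\item An integer $j\geq1$ such that $\delta^jH$ is a polynomial on $\C^{n+1}\times V$.
\item An integer $N>2j$ such that $(N-2j)\ord_E\Delta\geq2\ord_EH$ for all
$\Delta$-components $E$ of $\YY'$.
\item A prime $q$ that is larger than $Nd$, $2Cd$ and all the numbers
$|\ord_E(\Theta-C\Delta)|$, where $E$ is a boundary component of $\YY'$.
\item A general homogeneous polynomial map $v:\C^{n+1}\to V$ of degree $q-Cd$.
\end{enumerate}
Since $\dim V>n$, the map $v$ vanishes only at $0$. Set
$$
\psi(y)=\bigl([y],\,\delta(y)^Cv(y)\bigr),\qquad
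h=\delta^j\cdot(H\circ\psi),\qquad b=\delta^N .
$$
Both $h$ and $b$ are polynomials on $\C^{n+1}$. Next we construct a model for them.

The variety $\PP^n\times\hat V$ is a line bundle over $\PP^n\times\PP(V)$. Let $\LL$ be its
restriction to the graph of $[v]:\PP^n\to\PP(V)$. For each $y\neq0$ the map
$v\mapsto[v(y)]$ is a submersion. So, by generic smoothness, the preimages of $\LL$ in the
toroidal varieties above are transversal to all strata. In particular, its preimages
$\YY_\LL\subset\YY$ and $\YY'_\LL\subset\YY'$ are smooth and birational to $\LL$, their
boundaries have simple normal crossings, and the orders of $H$, $\Delta$ and $\Theta$ along
the boundary are the same as before.

The map $\psi$ is a morphism from the blow-up of $0\in\C^{n+1}$ to $\LL$. On the fibers
over $\PP^n$ it has the form $t\mapsto\tau=\delta^Ct^q$. Writing $\mm$ for the maximal
ideal of $0$, we get
$$
q\,w(\mm)=w(\Theta)-Cw(\Delta)\qtq{and}w(\delta)=w(\Delta)+d\,w(\mm).
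\eqno{(\ref{hb.say}.7)}
$$
Take the open subset of $\YY'_\LL$ where $\Theta-C\Delta$ is effective, and normalize it in
the cyclic extension $t^q=\tau/\delta^C$. By (\ref{hb.say}.2) the result is proper and
birational over $\C^{n+1}$, and by (\ref{cone.defn}.3) it is toroidal. The cover is \'etale
away from the fiber over $0$. By (\ref{hb.say}.5) it is totally ramified along that fiber,
so each stratum there has a single preimage. Resolving it by a subdivision that changes
nothing outside this fiber, we get a smooth model $Y$ of $(0\in\C^{n+1})$.

\medskip
{\it Outcome.} The model $Y$ satisfies
$$
\Sigma^+(Y)=\bigl\{w\in\Sigma(\YY_\LL):w(\Theta)>Cw(\Delta)\bigr\}.
\eqno{(\ref{hb.say}.8)}
$$
If a boundary component $E\subset Y$ lies over $(b=0)$ but not over $0$, then it is \'etale
over a $\Delta$-component of $\YY'_\LL$ at its generic point, and
$\ord_E\delta=\ord_E\Delta$. So (\ref{hb.say}.4) gives the inequality (\ref{quad.prop}.1).
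\end{say}

\begin{say}[The subset $Z$]\label{Z.say}
We first describe the part of $\Sigma(\YY_\LL)$ where $w(\Delta)=0$ and $w(\Theta)=1$. It
is the quotient by $\Gamma$ of a polyhedral complex $\Pi$, which can be read off from
(\ref{sheets.say}). A point of $\Pi$ has coordinates
$$
\alpha_i=\min\{w(\xi_i),1\}\in[0,1]\qtq{and}
\beta_\omega=w(H_\omega)-\alpha_{p(\omega)}\geq0 .
$$
Let $\sigma\subset I$ and $J\subset\Omega$ be the supports of $\alpha$ and $\beta$. By
(\ref{sheets.say}.1), $\alpha_i=1$ for $i\in p(J)$. Subject to this, the points with given
coordinates correspond to the irreducible components of
$$
Q(\sigma,J)=\bigl\{s\in\tilde S_\sigma:\ v_\omega(s)=v_{\omega'}(s)
\mbox{ whenever }\omega,\omega'\in J\mbox{ and }p(\omega)=p(\omega')\bigr\}.
$$
Here $v_\omega$ is the section of $\OO(q-Cd)$ on $\tilde S$ obtained by substituting $v$
into $u_\omega$. If $p(J)\in M$, then by (\ref{bertini.say}) the set $Q_J=Q(p(J),J)$ is
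irreducible for $|J|<n$, and finite and nonempty for $|J|=n$.

The intersection of the sheets in $J$ has an image in $S\times V$. Let
$Z_J\subset\C^{n+1}\setminus(\delta=0)$ be the preimage of this image under $\psi$. It has
codimension $|J|$. If $|J|=n$, each point $s\in Q_J$ determines a branch of the curve $Z_J$
through $0$. Two pairs $(J,s)$ give the same branch iff they are in the same $\Gamma$-orbit.

For each $\Gamma$-orbit of simplices $J\in A$ of size $n$, select one $\Gamma$-orbit of
pairs $(J,s)$ with $s\in Q_J$. Call the other pairs $(J,s)$ with $J\in A$ {\it unwanted}.
Also call a nonempty set $J$ {\it unwanted} if $p(J)\in M$ but $J\notin A$. Let $Z$ be the
union of $\{0\}$, the closures of the $Z_J$ for the unwanted sets $J$, and the branches
given by the unwanted pairs. This is a closed subset of a suitable \'etale neighborhood $U$
of $0\in\C^{n+1}$, and it is contained in $(h=0)$.

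By (\ref{main.3}.2) and $c\leq n$ we have $\codim Z\geq c$. No positive dimensional
component of $Z$ lies in $(b=0)$, so $\codim\bigl(Z\cap(b=0)\bigr)\geq c+1$. By the choice
of $\YY$, the preimage of $Z\cup(b=0)$ in $Y\times_{\C^{n+1}}U$ is a union of boundary
components.

Define a function on $\Pi$ by
$$
z=\textstyle\sum_J\min_{\omega\in J}\beta_\omega .
$$
The sum is over the unwanted sets and pairs, a pair $(J,s)$ being counted only on its own
cell. Extend $z$ homogeneously, and independently of the $\Delta$-coordinates. Then
$\zeta=w(\Delta)+w(\Theta)+z$ is a function as in Proposition \ref{quad.prop}, and all
assumptions of that proposition hold.
\end{say}

\begin{say}[Computing the two tubes]\label{tubes.say}
By (\ref{hb.say}.7--8), the sets $O$ and $O'$ are cut out in $\Sigma(\YY_\LL)$ by the
positivity of $w(\Theta)-Cw(\Delta)$ together with that of
$$
w(H)-(N-j)\,w(\delta),\qtq{respectively}w(H)+j\,w(\delta)-l\,\zeta(w).
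$$
These three functions are linear on the cones. On the ray of a $\Delta$-component all three
are $\leq0$. For the first this is (\ref{hb.say}.1). For the second it follows from
(\ref{hb.say}.4), since $w(\delta)\geq w(\Delta)/2$ by (\ref{hb.say}.5) and (\ref{hb.say}.7).
For the third it holds because $l\gg1$.

Thus shrinking the $\Delta$-coordinates preserves $O$ and $O'$. After normalizing
$w(\Theta)=1$, we are left with the quotients by $\Gamma$ of the subsets
$$
\tilde O=\{w(H)>\epsilon\}\qtq{and}\tilde O'=\{w(H)+jd/q>l(1+z)\}
$$
of $\Pi$. Here $w(H)=\sum_\omega(\alpha_{p(\omega)}+\beta_\omega)$, and
$\epsilon=(N-j)d/q$ satisfies $0<\epsilon<1$. All deformations below are equivariant.

If $\beta\neq0$, then some $\alpha_{p(\omega)}$ equals $1>\epsilon$. So we can shrink $\beta$
to $0$ inside $\tilde O$. By (\ref{main.3}.1), what remains of $\tilde O$ meets each radial
segment of the cubes $[0,1]^\sigma$ in a nonempty interval that misses the origin. There is
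one such cube for each $\sigma\in M$ of size $<n$. If $|\sigma|=n$, the cubes over $\sigma$ are
permuted transitively by the stabilizer of $\sigma$, which fixes $\sigma$ pointwise by
(\ref{main.3}.3). Therefore
$$
(\alpha,\beta)\mapsto\alpha/\textstyle\sum_i\alpha_i
\qtq{induces a homotopy equivalence}\tilde O/\Gamma\to M/\Gamma .
$$

For $\tilde O'$, write $\beta$ as a positive combination of the characteristic vectors of a
chain of nonempty sets $J_1\supsetneq J_2\supsetneq\cdots$. The function $z$ is linear in
the coefficients. It is $\geq1$ on the vector of $J_r$ if $J_r$, or the pair $(J_r,s)$ of the
given cell, is unwanted, and it is $0$ otherwise. Since $l\gg1$, shrinking the unwanted
coefficients preserves $\tilde O'$. Afterwards $z=0$, and $\beta\neq0$ since $w(H)$ is large.
Rescaling $\beta$ inside $\tilde O$, we can thus replace $\tilde O'$ by the compact polyhedron
$$
\tilde A=\bigl\{(\alpha,\beta)\in\Pi:\ z=0,\ \textstyle\sum_\omega\beta_\omega=1\bigr\}.
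$$

The projection $(\alpha,\beta)\mapsto\beta$ maps $\tilde A$ onto $A$. Let $\beta$ have support
$J$. If $|J|<n$, then $Q_J$ is irreducible, so shrinking the $\alpha_i$ with $i\notin p(J)$
contracts the fiber over $\beta$ to a point. If $|J|=n$, the fiber is one orbit of the
stabilizer of $J$, which is also the stabilizer of $\beta$ by (\ref{main.3}.3). Hence
$\tilde A/\Gamma\to A/\Gamma$ is a piecewise linear map of compact polyhedra with
contractible fibers, and so a homotopy equivalence.

Finally, for $(\alpha,\beta)\in\tilde A$, the points $\alpha/\sum_i\alpha_i$ and $p(\beta)$
lie in a common simplex of $M$. Moving along straight lines identifies $O'\to O$ with
$A/\Gamma\to M/\Gamma$ up to homotopy. Theorem \ref{main.3} now follows from
Proposition \ref{quad.prop}. \qed
\end{say}

It remains to write every $T$ as in (\ref{main.2}.1) as such a mapping cone. From now on
$3\leq c\leq n-1$. First we present $T$, apart from its top cells, as a finite quotient of a
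highly connected complex.

\begin{lem}\label{cover.lem}
Let $T$ satisfy (\ref{main.2}.1). There are a finite group $G$, a finite simplicial
$G$-complex $M_0$ of dimension $\leq n-1$, and finitely many maps $f_k:S^{n-1}\to M_0$
such that
\begin{enumerate}
\item $M_0$ is $(c-2)$-connected and has a $G$-fixed vertex,
\item the stabilizer of each simplex fixes it pointwise, and
\item attaching $n$-cells to $M_0/G$ along the $f_k$ gives a complex homotopy equivalent to $T$.
\end{enumerate}
\end{lem}

Proof. By Serre's theorem, $\pi_i(T)$ is finite for $i\leq c-2$. Let $T\to T'$ be the
Postnikov section that retains these groups. By a theorem of Ellis \cite{Ell97}, a connected
space with finitely many nonzero homotopy groups, all finite, is the classifying space of a
simplicial group that is finite in each degree. Let $G_\bullet$ be such a group for $T'$. It is
connected, so we may replace it by the subgroup of simplices all of whose vertices are the
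identity. Thus $G_0=1$.

Represent $T$ by a finite simplicial set with one vertex, and let ${\mathbb G}_\bullet$ be its
Kan loop group \cite[Ch.V]{GJ99}. Each ${\mathbb G}_m$ is a finitely generated free group, the
simplicial space $B{\mathbb G}_\bullet$ has realization equivalent to $T$, and $T\to T'$ comes
from a homomorphism ${\mathbb G}_\bullet\to G_\bullet$. Let $E_m\to B{\mathbb G}_m$ be the
associated principal $G_m$-cover. The realization of $E_\bullet$ is the homotopy fiber of
$T\to T'$, hence is $(c-2)$-connected.

For any simplicial space $X_\bullet$, the face maps give a diagram
$\sigma\mapsto X_{|\sigma|-1}$ on the nonempty subsets $\sigma\subset\{0,\dots,r\}$. Its
homotopy colimit is equivalent to the $r$-skeleton of $X_\bullet$
\cite[Lem.1.2.4.17]{Lur17}, so its map to the realization is $r$-connected. Let $M'$ be this
homotopy colimit for $E_\bullet$ and $r=n+1$.

The group $G=G_{n+1}$ acts on the term indexed by $\sigma$ through the face map
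$G_{n+1}\to G_{|\sigma|-1}$ given by $\sigma$. These maps are onto, so $M'/G$ is the
corresponding homotopy colimit for $B{\mathbb G}_\bullet$. Thus $M'$ is $(c-2)$-connected and
$M'/G\to T$ is $(n+1)$-connected. There is a fixed point since $G_0=1$. Each term is
$G$-equivalent to a finite graph, so we may replace $M'$ by a finite simplicial $G$-complex
that satisfies (2). Let $M_0$ be its $(n-1)$-skeleton.

Since $T$ has homotopy dimension $\leq n$, the homology of the pair $(T,M_0/G)$ is free and
concentrated in degree $n$. It is generated by the $n$-simplices of $M'$. So there are elements
of $\pi_n(M',M_0)$ that map to a basis; let the $f_k$ be their boundaries. The complex in (3) is
then simply connected and maps to $T$ by a homology isomorphism. \qed

\begin{say}[The complex $M$]\label{M.say}
We enlarge $M_0$, in 3 steps, by a complex on which $G$ acts almost freely and which has an
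invariant $c$-tree. Let $I_0$ be the vertex set of $M_0$.

\medskip
{\it Step} 1. We define a complex $F_0$ with a simplicial map $\rho\mapsto\bar\rho$ to $M_0$.
It has one fixed vertex $e$, lying over a fixed vertex of $M_0$. Its other vertices are the
triples $(i,g,m)\in I_0\times G\times\{1,\dots,c\}$, lying over $i$, with $G$ acting on the first
two entries. The simplices are the sets of at most $c$ vertices that lie over a simplex of $M_0$
and contain at most one triple $(i,g,m)$ for each $(i,m)$.

By (\ref{cover.lem}.2), all simplices other than $\{e\}$ have trivial stabilizer. The preimage
of a closed simplex of $M_0$ is the $(c-1)$-skeleton of a join of at least $c$ nonempty finite
sets, hence is $(c-2)$-connected. Therefore $F_0$ is $(c-2)$-connected.

\medskip
{\it Step} 2. Let $F_0'$ be the $(c-2)$-skeleton of $F_0$, and let $F_1$ be the union of $F_0$
with the cone over $F_0'$, whose apex is a new fixed vertex. This cone is a $c$-tree in $F_1$,
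and $F_1$ is $(c-2)$-connected.

The chain complex of $(F_0',e)$ consists of free $\Z G$-modules and is exact below its top
degree, so it splits. Hence the reduced homology of $F_0'/G$ is free and concentrated in degree
$c-2$, and the maps
$$
\pi_{c-1}(F_1)\to\tilde H_{c-2}(F_0')\to\tilde H_{c-2}(F_0'/G)=H_{c-1}(F_1/G,F_0/G)
$$
are onto. Lift a basis of the last group to $\pi_{c-1}(F_1)$. Along each lift attach a free
$G$-orbit of $c$-cells as in (\ref{tree.say}.3). We get a complex $F$ of dimension $\leq c$ with
a $G$-contractible $c$-tree $A_F$.

The inclusion $F_0/G\subset F/G$ is a homology isomorphism. The quotient of a simply connected
complex by a finite group with a fixed point is simply connected \cite{Arm68}, so this inclusion
is a homotopy equivalence.

\medskip
{\it Step} 3. For each simplex $\rho\in F_0$ choose a vertex $i(\rho)\in\bar\rho$,
equivariantly. The sets $\sigma\subset I_0$ such that
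$$
\sigma\cup\bar\rho\in M_0\qtq{and}|\sigma\setminus\{i(\rho)\}|\leq c-|\rho|
$$
form a cone $M(\rho)$ with apex $i(\rho)$. If $\emptyset\neq\rho'\subsetneq\rho$ then
$M(\rho)\subset M(\rho')$. Add the joins $\rho*M(\rho)$ to $M_0$ in order of increasing $|\rho|$.
Each is attached along its deformation retract $\partial\rho*M(\rho)$. So the resulting complex
retracts equivariantly to $M_0$. It contains $F_0$, and we glue $F$ to it along $F_0$ to get $M$.

\medskip
{\it Outcome.} The inclusion $M_0/G\subset M/G$ is a homotopy equivalence. We have
$\dim M\leq n-1$ since $c\leq n-1$, and stabilizers fix simplices pointwise. Both $M_0$ and $F$
are full subcomplexes of $M$. If $\sigma\subset I_0$ is nonempty, $\rho$ is a set of vertices of
$F$, and $|\sigma|+|\rho|\leq c$, then
$$
\sigma\cup\rho\in M\qtq{iff}\rho\in F_0\cup\{\emptyset\}\ \mbox{ and }\ \sigma\cup\bar\rho\in M_0 .
\eqno{(\ref{M.say}.1)}
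$$
\end{say}

\begin{say}[The group $\Gamma$]\label{gamma.say}
There is a finite group $\Gamma$ with a surjection $\Gamma\to G$ whose kernel contains every
element of order $<c$.

To see this, write $G$ as a quotient of a finitely generated free profinite group $\hat\Gamma$.
The powers $\gamma^m$, where $1\leq m<c$ and $\gamma\in\hat\Gamma$ has nontrivial image in $G$,
form a compact set. It does not contain the identity because $\hat\Gamma$ is torsion free. So it
misses an open normal subgroup contained in $\ker(\hat\Gamma\to G)$. Let $\Gamma$ be the quotient
by that subgroup. We let $\Gamma$ act on $M$ through $G$.
\end{say}

\begin{say}[The complex $A$]\label{A.say}
Represent each $f_k$ by a simplicial map $L_k\to M_0$, with $L_k$ as in (\ref{tree.say}.2), and
choose a $(c-1)$-tree in each $L_k$. Let $R$ be a nonempty finite set that contains the disjoint
union of the vertex sets of the $L_k$.

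The vertices of $A$ are the vertices of $F$ together with
$$
\Omega'=\Gamma\times I_0\times R ,
$$
where $\Gamma$ acts on the first two factors. The map $p$ is the identity on the vertices of $F$
and the projection to $I_0$ on $\Omega'$. Sending a vertex $r\in L_k$ to
$(\gamma,\gamma f_k(r),r)$ gives pairwise disjoint spheres $\gamma L_k$ with vertices in
$\Omega'$. Call a simplex of $\gamma L_k$ {\it special} if it has size $c-1$ and is not in the
translate of the chosen $(c-1)$-tree.

Let $J\subset\Omega'$ satisfy $0<|J|<c$ and $p(J)\in M_0$. Set
$$
\Lk(J)=\bigl\{\rho\in F_0\cup\{\emptyset\}:\ p(J)\cup\bar\rho\in M_0\bigr\}.
$$
We claim that $\Lk(J)$ has a $(c-|J|)$-tree $A(J)$. Fix $i\in p(J)$. For $\rho\in\Lk(J)$ of size
$<c$, let $m(\rho)$ be the least $m$ such that $\rho$ contains no vertex $(i,g,m)$ with $g\neq1$,
and put $o(\rho)=(i,1,m(\rho))$. Let $A(J)$ consist of the pairs
$$
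\rho\ \subset\ \rho\cup\{o(\rho)\}\qtq{where}o(\rho)\notin\rho\ \mbox{ and }\ |\rho|<c-|J| .
$$
Both members of a pair have the same $m(\rho)$, and every simplex of size $<c-|J|$ is in exactly
one pair. Order the pairs by $m(\rho)$ and then by $|\rho|$. The first pair gives a single vertex.
For each later pair, the facets of $\rho\cup\{o(\rho)\}$ other than $\rho$ belong to earlier
pairs. So $A(J)$ is collapsible, which proves the claim.

The stabilizer of $J$ acts freely on $J$, so it has order $<c$. By (\ref{gamma.say}) it acts
trivially on $F$. Hence the $A(J)$ can be chosen equivariantly. This is the reason for passing
from $G$ to $\Gamma$. Now set
$$
A'=A_F\cup\bigcup_{J\text{ not special}}J*A(J)\qtq{and}A=A'\cup\bigcup_{\gamma,k}\gamma L_k .
$$

The bounds on the sizes show that $A(J)\subset A_F$, and that $A(J)\subset A(J')$ for
$\emptyset\neq J'\subsetneq J$. Such a $J'$ is never special. Add the joins $J*A(J)$ to $A_F$ in
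order of increasing $|J|$. Each is attached along $\partial J*A(J)$. This is an equivariant
deformation retract of the join, since $A(J)$ is contractible and the stabilizer of $J$ acts
trivially on it. So $A'$ retracts equivariantly to $A_F$.

\medskip
{\it Outcome.} The quotient $A'/\Gamma$ is contractible. Each sphere $\gamma L_k$ meets $A'$
exactly in its $(c-1)$-tree. Hence $A/\Gamma$ is obtained from a contractible complex by attaching
each $L_k$ along a contractible subcomplex.
\end{say}

\begin{say}[Proof of Theorem \ref{main.2}]\label{end.say}
The implication (\ref{main.2}.2) $\Rightarrow$ (\ref{main.2}.3) is clear, and
(\ref{main.2}.3) $\Rightarrow$ (\ref{main.2}.1) was proved in (\ref{nec.say}). If $c=3$ then
(\ref{main.2}.1) $\Rightarrow$ (\ref{main.2}.2) is a case of Proposition \ref{conn.prop}.

So let $4\leq c\leq n-1$, let $T$ satisfy (\ref{main.2}.1), and consider $p:A\to M$ as constructed
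in (\ref{M.say}--\ref{A.say}). The simplices of $A'$ have size $\leq c$, so $p$ is simplicial by
(\ref{M.say}.1). It is surjective on vertices. The simplices of $A$ of size $n$ lie in the spheres
and have trivial stabilizers, so (\ref{main.3}.3) holds.

To check (\ref{main.3}.2), take a set of size $<c$ whose image is a simplex of $M$. Write it as
$J\cup\rho$, where $J\subset\Omega'$ and $\rho$ consists of vertices of $F$. If $J$ is empty then
$\rho\in A_F$. If $J$ is special then $\rho$ is empty and $J$ lies in one of the spheres. Otherwise
$\rho\in\Lk(J)$ by (\ref{M.say}.1), and $|\rho|<c-|J|$, so $\rho\in A(J)$. In each case
$J\cup\rho\in A$.

By the outcomes of (\ref{M.say}) and (\ref{A.say}), the mapping cone of $A/\Gamma\to M/\Gamma$ is
homotopy equivalent to $M_0/G$ with $n$-cells attached along the $f_k$. By (\ref{cover.lem}.3) it is
homotopy equivalent to $T$. Theorem \ref{main.3} gives the required hypersurface. \qed
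\end{say}

\end{document}
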